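\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bD}{\mathbb D}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fc}{\mathfrak c}
\newcommand{\dG}{\check G}
\newcommand{\dM}{\check M}
\newcommand{\dV}{\check V}
\newcommand{\dg}{\check{\mathfrak g}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Sp}{\mathrm{Sp}}
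\newcommand{\sh}{\mathrm{sh}}
\newcommand{\git}{\mathbin{/\mkern-6mu/}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Ind}{Ind}

\title{Relative Langlands duality for linear periods via minuscule cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Devalapurkar, Macerato and Nadler which establishes the derived Satake equivalence for $GL_{p+q}/(GL_p\times GL_q)$ and for $U(p,q)$. We describe the dual variety by equations on a matrix, a two-form and two covectors. The two-form and the covectors are the fundamental classes of three explicit cycles, and a dimension count shows that the resulting map from the spectrum of the Ext algebra to the dual variety is an isomorphism.
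\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Relative Langlands duality}
Let $X$ be a suitable spherical variety for a complex reductive group $G$. Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV} attach to $X$ a graded Hamiltonian $\dG$-variety $\mu:\dM\to\dg^*$. They conjecture an equivalence
\[
D^b_{\fL^+G}(\fL X)\cong\Perf^{\dG}(\dM)^{\sh}.
\]
The left side consists of constructible complexes on the loop space of $X$ which are equivariant for the arc group of $G$. The superscript on the right denotes shearing: $\cO(\dM)$ is regarded as a dg algebra with zero differential, graded by the $\Gm$-weights. Convolution with the derived Satake category of $G$ should correspond to tensor product along $\mu$.

\subsection{Linear periods}
From now on $1\le p\le q$, $N=p+q$, $\delta=q-p$, and
\[
G=GL_N,\qquad K=GL_p\times GL_q,\qquad X=G/K.
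\]
The case $p=q$ is that of the Friedberg--Jacquet period \cite{FJ}. With $V$ a symplectic vector space of dimension $2p$, the dual variety is $\dM=\dG\times^{\Sp(V)}\dV$, where $\dV$ is the graded representation whose shearing is
\[
\dV^{\sh}=\wedge^2V[2]\times T^*V[\delta+1]\times\mathfrak{gl}_\delta^*[2]\git GL_\delta .
\]
Our purpose is to give a new proof of the main theorem of Chen, Devalapurkar, Macerato and Nadler \cite{CDMN}.

\begin{theorem}[see Theorem~\ref{main}]
There is an equivalence of dg categories
\[
D^b_{\fL^+G}(\fL X)\cong\Perf^{\dG}(\dM)^{\sh}\cong\Perf^{\Sp(V)}(\dV^{\sh})
\]
which intertwines the actions of $D^b_{\fL^+G}(\Gr_G)\cong\Perf^{\dG}(\dg^*[2])$.
\end{theorem}

As in \cite{CDMN}, Theorem~\ref{main} also covers the cocomplete categories, where a support condition along the exotic nilpotent cone appears, and the affine Grassmannian of the real group $U(p,q)$.

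\subsection{Minuscule cycles}
The essential point is to compute the Ext algebra
\[
\cA=\Ext^*(\one,\IC_{\cO(\dG)}*\one)
\]
of the dualizing sheaf $\one$ of $\fL^+X$.

\begin{theorem}[see Theorem~\ref{ext}]
There is a $\dG\times\Gm$-equivariant isomorphism $\Spec\cA\cong\dM$ over $\dg^*$.
\end{theorem}

In \cite{CDMN}, theorems of Macerato \cite{M}, Ginzburg \cite{Gi} and Gannon \cite{Ga} are used to identify $\cA$ with the functions on a Whittaker cotangent bundle. Its affine closure is then computed by means of a generalized Kostant theorem, a Lagrangian correspondence and dimension estimates for a stratification.

We compare $\cA$ with $\dM$ directly, and use none of these results. Write $\dG=GL(E)$. Then $\dM$ is the variety of $(x,\omega,\alpha,\beta)\in\End E\times\wedge^2E^*\times E^*\times E^*$ such that
\begin{equation}\label{eqs}
\begin{gathered}
\omega(xv,v)=\alpha(v)\beta(v)\quad\text{for all }v\in E,\qquad\omega^{p+1}=0,\\
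\Omega:=\omega^p\wedge\beta\wedge\beta x\wedge\dots\wedge\beta x^{\delta-1}\ne0 .
\end{gathered}
\end{equation}
(For $\delta=0$ we have $\Omega=\omega^p$.) On the constructible side, $x$ is a first Chern class, $\alpha$ and $\beta$ are the classes of $\bP^{p-1}$ and $\bP^{q-1}$ in the minuscule orbit $\bP^{N-1}$, and $\omega$ is the class of a $\bP^1$-bundle over $\bP^{p-1}\times\bP^{q-1}$. These classes define a birational map $\Spec\cA\to\dM$. The grading of $\cA$ by the components of $\Gr_K$ shows that its image is dense in every invariant divisor, and this forces it to be an isomorphism.

The other two steps also become shorter. Generation by $\one$ is an induction on elementary divisors, which needs neither real groups nor the decomposition theorem. Formality follows from the purity of the cohomology of projective bundles, in place of the pointwise purity theorem of \cite{CY}. Besides general sheaf theory, we rely on the Satake equivalences for $GL_N$, as stated in Section~\ref{satake}. The real-symmetric equivalence of \cite{CN} enters only to restate the result for $U(p,q)$.

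\begin{remark}
Several ingredients are borrowed. The general plan (generation, formality by purity, explicit generators, a check in codimension one) is that of \cite{BFGT}; see also \cite{CMNO}. Minuscule classes and the grading by components are familiar from Coulomb branches \cite{BFN}. Ginzburg \cite{Gi} studies $\cA$ through the Gysin map of Section~\ref{gysin}, and the lemma there, which we reprove, is essentially contained in \cite{M,Gi}. The last step in the proof of Theorem~\ref{ext} is the argument known as Richardson's lemma. The weight argument goes back to Deligne and Sullivan; we use it as in \cite{BF,CH}. The treatment of supports follows \cite[Section~12]{AG}. Our contribution is the presentation \eqref{eqs}, its realization by cycles, and the resulting computation of $\cA$.
\end{remark}

\section{Constructible side}

\subsection{Lattices and Hecke actions}
We view $X$ as the variety of idempotent matrices of rank $p$. The stack $\cY=\fL^+G\backslash\fL X$ then classifies pairs $(\Lambda,e)$, where $\Lambda$ is a free $\bC[[t]]$-module of rank $N$ and $e$ is an idempotent of rank $p$ on $\Lambda[t^{-1}]$. Call a lattice \emph{split} if it is stable under $e$. The split pairs form the closed substack $\fL^+G\backslash\fL^+X=B\fL^+K$, whose point we denote by $(\Lambda_0,e_0)$. The affine Grassmannian $\Gr=\Gr_G$ is the space of lattices in $\Lambda_0[t^{-1}]$, and $\iota:\Gr_K\hookrightarrow\Gr$ is the locus of split lattices.

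We use sheaves with complex coefficients, in the formalism of \cite{CN,CY} based on $!$-pullbacks. Write $D(\cY)=D_{\fL^+G}(\fL X)$ for the cocomplete category and $D^b(\cY)$ for the bounded constructible one. The latter consists of the objects that become compact when equivariance is forgotten. Each of them is supported on finitely many orbits. Let $\bD$ be the dualizing sheaf of $\cY$, let $\one$ be the direct image of the dualizing sheaf of $B\fL^+K$, and let $\eta:\one\to\bD$ be the adjunction map.

Let $S\in D^b_{\fL^+G}(\Gr)$ and $\cF\in D(\cY)$. By proper base change, the $!$-fiber of the convolution $S*\cF$ at a point $(\Lambda_0,e)$ is
\begin{equation}\label{fiber}
R\Gamma(\Gr,S\otimes^!\cF_e),
\end{equation}
where $\cF_e$ is the $!$-pullback of $\cF$ along $\Lambda\mapsto(\Lambda,e)$. This is equivariant for the stabilizer of $e$.

We shall twice use the following standard fact, for $G$ and for the factors of $K$:
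\begin{equation}\label{chern}
\text{the bundles $\Lambda/t\Lambda$ and $\Lambda_0/t\Lambda_0$ on $\Gr$ have the same equivariant Chern classes.}
\end{equation}
To see it, rescale so that $\Lambda\subset\Lambda_0$, filter $\Lambda_0/t\Lambda$ by $\Lambda$ and by $t\Lambda_0$, and use $\Lambda_0/\Lambda\cong t\Lambda_0/t\Lambda$.

\subsection{The Satake category}\label{satake}
Put $R=H^*_K(\mathrm{pt})$ and $\fc=\Spec R$. Let $P,Q\in R[z]$ be the monic polynomials whose roots are the Chern roots of the standard representations of $GL_p$ and $GL_q$. Thus $\fc\cong\bC^N$ is the space of pairs of monic polynomials of degrees $p$ and $q$. Let $\bP\cong\bP^{N-1}$ be the variety of sublattices $\Lambda\subset\Lambda_0$ of colength one. Then $H_K^*(\bP)=R[z]/(PQ)$, with $z=c_1(\Lambda_0/\Lambda)$.

We identify $\dg^*$ with $\End E$, and recall what we need from \cite{Lu,MV}, \cite[Theorems~4 and~5]{BF} and \cite[Section~5]{YZ}; for groups with a central torus see also \cite[Section~12]{AG}.
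\begin{enumerate}
\item[(S1)] There is a monoidal equivalence $W\mapsto\IC_W$ from $\Rep(\dG)$ to the equivariant perverse sheaves on $\Gr$. For irreducible $W$, the $!$-restrictions of $\IC_W$ to the orbits have constant cohomology sheaves, all in degrees of the same parity.
\item[(S2)] Compatibly with composition and tensor products,
\[
\Ext^*(\IC_W,\IC_{W'})=\bigl(\cO(\dg^*)\otimes\Hom(W,W')\bigr)^{\dG},
\]
with linear functions in degree $2$. The functor $H_G^*(\Gr,-)$ corresponds to restriction to the Kostant slice. In particular it is faithful on these groups, and there are natural isomorphisms $H_K^*(\Gr,\IC_W)=R\otimes W$ which turn K\"unneth products into tensor products.
\item[(S3)] We have $\IC_{E^*}=\bC_\bP[N-1]$. Integration over $\bP$ therefore identifies $R\otimes E$ with $R[z]/(PQ)$. The Kostant slice, as an element of $R\otimes\End E$, is multiplication by $z$.\footnote{Two conventions are fixed here, and neither affects the theorem. Exchanging $E$ and $E^*$ amounts to dualizing all lattices. The sign change $\mu\mapsto-\mu$ is induced by $\sqrt{-1}\in\Gm$.}
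\end{enumerate}
After changing the isomorphisms $H_K^*(\Gr,\IC_W)=R\otimes W$ by an element of $\dG(R)$, we may assume that $E$ is the span of $1,z,\dots,z^{N-1}$.

The derived Satake equivalence is obtained in \cite[Section~6]{BF} from (S2), by using Frobenius weights to prove formality. In Section~\ref{formality} we carry the module category along in that construction.

\subsection{Generation}

\begin{proposition}\label{generation}
The objects $\IC_W*\one$ generate $D^b(\cY)$ under shifts and cones, and generate $D(\cY)$ under shifts and colimits.
\end{proposition}

\begin{proof}
Given $(\Lambda,e)$, the largest split sublattice of $\Lambda$ is $\Lambda^s=(\Lambda\cap\operatorname{im}e)\oplus(\Lambda\cap\ker e)$. Put $T=\Lambda/\Lambda^s$. By Goursat's lemma, $\Lambda$ is the fiber product of two surjections $e\Lambda\to T$ and $(1-e)\Lambda\to T$. Any two surjections from a finite free $\bC[[t]]$-module onto $T$ differ by an automorphism of the source. Hence the orbits are classified by the type of $T$, a partition $\lambda$ with at most $p$ parts. Let $j_\lambda$ be the inclusion of the corresponding orbit.

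The stabilizer of $e$ is the unit group of the algebra of endomorphisms of $\Lambda$ commuting with $e$, so it is connected. The equivariant sheaves on an orbit are therefore generated by the dualizing sheaf. By d\'evissage, the objects $\nabla_\lambda=j_{\lambda*}j_\lambda^!\bD$ generate $D^b(\cY)$ and $D(\cY)$ in the stated senses.

Let $S_\lambda$ be the IC sheaf of the orbit of sublattices of $\Lambda_0$ with quotient of type $\lambda$. We apply \eqref{fiber} to $S_\lambda*\one$ at a point of type $\nu$. Only split sublattices of colength $|\lambda|$ contribute. If $|\nu|>|\lambda|$ there are none. If $|\nu|=|\lambda|$ the only one is $\Lambda^s$, and we obtain the $!$-fiber of $S_\lambda$ at a sublattice of type $\nu$. This vanishes unless $\lambda$ dominates $\nu$, and is one-dimensional for $\nu=\lambda$. So $S_\lambda*\one$ is an iterated extension of one shift of $\nabla_\lambda$ and of shifts of objects $\nabla_\nu$, where $|\nu|<|\lambda|$ or $\lambda$ strictly dominates $\nu$. By induction, every $\nabla_\lambda$ lies in the triangulated category generated by the $\IC_W*\one$.
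\end{proof}

\subsection{Classes supported on split lattices}\label{gysin}
Put $\cA(W)=\Ext^*(\one,\IC_W*\one)$. For $\xi\in\cA(W)$ and $\xi'\in\cA(W')$ define the product $\xi\xi'=(\IC_W*\xi')\circ\xi\in\cA(W\otimes W')$. Then $\cA=\cA(\cO(\dG))$ is a graded algebra with a $\dG$-action, and $\cA(W)=(\cA\otimes W)^{\dG}$. In particular $\cA^{\dG}=R$. By duality,
\begin{equation}\label{homs}
\Ext^*(\IC_W*\one,\IC_{W'}*\one)=\cA(W^*\otimes W')=\bigl(\cA\otimes\Hom(W,W')\bigr)^{\dG},
\end{equation}
with composition given by the product of $\cA$. In terms of (S2) and \eqref{homs}, the functor $-*\one$ is given by an algebra map $\cO(\dg^*)\to\cA$.

Formula \eqref{fiber} at $e_0$ gives
\[
\cA(W)=H_K^*(\Gr_K,\iota^!\IC_W),\qquad\Ext^*(\one,\IC_W*\bD)=H_K^*(\Gr,\IC_W)=R\otimes W.
\]
Composition with $\IC_W*\eta$ is the Gysin map $\gamma:\cA(W)\to R\otimes W$. The relative dimension $\dim(e_0\Lambda_0/e_0\Lambda)\in\mathbb Z$ is locally constant on $\Gr_K$, so it defines a second grading on $\cA(W)$. We call this grading the \emph{index}.

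\begin{lemma}\label{embedding}
The map $\gamma$ is injective and multiplicative,\footnote{We suppress Koszul signs. A map which is multiplicative up to the sign $(-1)^{|\xi||\xi'|}$ becomes multiplicative when it is rescaled by $\sqrt{-1}$ in odd degrees, and its image does not change.} and the index is additive under products.
\end{lemma}

\begin{proof}
Write $S=\IC_W$ and $S'=\IC_{W'}$, with $W$ and $W'$ irreducible. An $\fL^+K$-orbit $O\subset\Gr_K$ is an affine bundle over a partial flag variety of $K$, so $H_K^*(O)$ is even and free over $R$. Since $O$ is smooth and lies in one $\fL^+G$-orbit, the $!$-restriction of $S$ to $O$ has constant cohomology sheaves of the parity in (S1). The spectral sequences computing $\cA(W)$ from these sheaves thus degenerate, and $\cA(W)$ is free over $R$. The kernel of $\gamma$ is torsion by the localization theorem, because $\Gr_K$ contains all fixed points of a maximal torus of $K$. So $\gamma$ is injective.

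A class $h\in H_G^*(\Gr,S')$ gives a morphism $h:\bD\to S'*\bD$, and composition with $S*h$ is the K\"unneth product with $h$. Write $\gamma(\xi')=\sum h_k\circ\eta\circ r_k$, with $r_k\in R=\Ext^*(\one,\one)$ and $h_k\in H^*_G(\Gr,S')$. Then
\[
\gamma(\xi\xi')=(S*\gamma(\xi'))\circ\xi=\sum\gamma\bigl((S*r_k)\circ\xi\bigr)\otimes h_k .
\]
By \eqref{fiber}, $S*r_k$ acts on $H_K^*(\Gr_K,\iota^!S)$ as the characteristic class $r_k$ of the $K$-bundle $\Lambda/t\Lambda$. By \eqref{chern} this is the scalar $r_k$. Hence $\gamma(\xi\xi')=\gamma(\xi)\otimes\gamma(\xi')$.

Finally, \eqref{fiber} exhibits $\xi\xi'$ as the direct image of a class on the space of chains $(\Lambda_0,\Lambda_1,\Lambda_2)$ of split lattices, where $(\Lambda_0,\Lambda_1)$ has the index of $\xi$ and $(\Lambda_1,\Lambda_2)$ has the index of $\xi'$. Relative dimensions add along such a chain.
\end{proof}

Thus $\cA$ is a subalgebra of $\cO(\dG\times\fc)$, spanned by the coordinates of the maps $(g,c)\mapsto g\,\xi(c)$ for $\xi\in\cA(W)\subset R\otimes W$. In particular it is a commutative domain. The degree and the index give two actions of $\Gm$ on $\Spec\cA$ which commute with $\dG$.

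\section{Spectral side}

\subsection{The dual variety}
We spell out the moment map and grading that occur in the theorem; see \cite[Section~3.4.8]{BZSV} and \cite[Sections~3.1--3.2]{CDMN}. Choose a decomposition $E=V\oplus\bC^\delta$. Let $\varepsilon_1,\dots,\varepsilon_\delta$ be the standard basis of $\bC^\delta$, and extend the dual basis and the symplectic form $\omega_0$ of $V$ by zero to $E$.

A point of $\dV$ is a tuple $y=(A,u,w,d)$. Here $A$ is a self-adjoint endomorphism of $V$ (these form the representation $\wedge^2V$), $u\in V$, $w\in V^*$ and $d\in\bC^\delta$. The weights of $A,u,w,d_i$ are $2,\delta+1,\delta+1,2i$. Put
\[
x(y)=A+uw\quad(\delta=0),\qquad
x(y)=\begin{pmatrix}A&u\varepsilon_1^*\\ \varepsilon_\delta w&C_d\end{pmatrix}\quad(\delta>0),
\]
where $C_d$ is the companion matrix with ones on the superdiagonal and last row $-(d_\delta,\dots,d_1)$.\footnote{In \cite{CDMN} this block is taken in the Kostant slice. The two choices are conjugate by a unique lower unitriangular matrix, polynomial in $d$. It fixes $\varepsilon_\delta$ and $\varepsilon_1^*$, so the two presentations are isomorphic.} On $\dM=\dG\times^{\Sp(V)}\dV$ we have
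\[
\mu[g,y]=g\,x(y)g^{-1},\qquad\zeta\cdot[g,y]=[g\tau(\zeta)^{-1},\zeta y]\quad(\zeta\in\Gm),
\]
where $\tau(\zeta)=\operatorname{diag}(1_V,\zeta^{1-\delta},\zeta^{3-\delta},\dots,\zeta^{\delta-1})$. The variety $\dM$ is smooth, affine and irreducible, of dimension
\[
N^2-(2p^2+p)+(2p^2-p)+4p+\delta=N^2+N .
\]

\begin{proposition}\label{equations}
The $\dG$-variety $\dM$ is isomorphic to the variety of solutions of \eqref{eqs}. Under this isomorphism $\mu=x$, and $x,\omega,\alpha,\beta$ have weights $2,0,1+\delta,1-\delta$.
\end{proposition}

\begin{proof}
The conditions $\omega^{p+1}=0$ and $\Omega\neq0$ say that $\omega$ has rank $2p$ and that $\beta,\dots,\beta x^{\delta-1}$ restrict to a basis of $(\ker\omega)^*$. The group $\dG$ acts transitively on collections of a two-form and $\delta$ covectors with these properties, and the stabilizer of $(\omega_0,\varepsilon_1^*,\dots,\varepsilon_\delta^*)$ is $\Sp(V)$. So it suffices to identify the fiber over this point with $\dV$. We use the first equation in its polarized form
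\begin{equation}\label{polar}
\omega_0(xv,v')-\omega_0(v,xv')=\alpha(v)\beta(v')+\beta(v)\alpha(v').
\end{equation}

If $\delta=0$, write $\alpha=\omega_0(u,-)$ and $\beta=w$. Then \eqref{polar} says that $x-uw$ is self-adjoint.

If $\delta>0$, the conditions $\beta x^{j-1}=\varepsilon_j^*$ say that $\beta=\varepsilon_1^*$ and that the lower blocks of $x$ have the form $(\varepsilon_\delta w,\,C_d)$. For $v,v'\in\bC^\delta$, equation \eqref{polar} says that $\alpha$ vanishes on $\bC^\delta$, that is, $\alpha=\omega_0(u,-)$ with $u\in V$. For $v\in\bC^\delta$ and $v'\in V$ it says that the upper right block of $x$ is $u\varepsilon_1^*$. For $v,v'\in V$ it says that the upper left block is self-adjoint.

In both cases the fiber is $\dV$, with $x=x(y)$. The weights follow from $x(\zeta y)=\zeta^2\operatorname{Ad}_{\tau(\zeta)}x(y)$ and $\varepsilon_1^*\tau(\zeta)=\zeta^{1-\delta}\varepsilon_1^*$.
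\end{proof}

\subsection{A family of solutions}
Let $c=(P,Q)$ be a point of $\fc$. Identify $E$, the space of polynomials of degree less than $N$, with $\bC[z]/(PQ)$. Define $\theta(c)=(x,\omega,\alpha,\beta)$ as follows. The operator $x$ is multiplication by $z$. The number $\alpha(f)$ is the coefficient of $z^{p-1}$ in $f\bmod P$, and $\beta(f)$ is the coefficient of $z^{q-1}$ in $f\bmod Q$. Finally,
\begin{equation}\label{omega}
\omega(f,h)=(\alpha\otimes\beta)\left(\frac{f(a)h(b)-f(b)h(a)}{a-b}\right),
\end{equation}
where $\alpha$ is applied in the variable $a$ and $\beta$ in the variable $b$. All four depend polynomially on $c$.

\begin{lemma}\label{solutions}
The tuple $\theta(c)$ satisfies the two equations in \eqref{eqs} for all $c$, and $\Omega\ne0$ for generic $c$.
\end{lemma}

\begin{proof}
We may assume that the roots $a_i$ of $P$ and $b_j$ of $Q$ are all distinct. The covectors $\alpha_i(f)=f(a_i)/P'(a_i)$ and $\beta_j(f)=f(b_j)/Q'(b_j)$ form a basis of $E^*$, with $\alpha_ix=a_i\alpha_i$ and $\beta_jx=b_j\beta_j$. By Lagrange interpolation,
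\[
\alpha=\sum_i\alpha_i,\qquad\beta=\sum_j\beta_j,\qquad\omega=\sum_{i=1}^p\alpha_i\wedge\sum_j\frac{\beta_j}{a_i-b_j}.
\]
Both equations follow at once. Moreover $\Omega$ is $\pm p!\,\alpha_1\wedge\dots\wedge\alpha_p$ times the wedge product of the $q$ covectors $\sum_j\varphi(b_j)\beta_j$, where $\varphi$ runs through the functions $1/(a_i-z)$ and $1,z,\dots,z^{\delta-1}$. A nontrivial linear combination of these functions is $h/P$ with $h\ne0$ and $\deg h<q$. It cannot vanish at every $b_j$, so the $q$ covectors are independent.
\end{proof}

Let a second copy of $\Gm$ act on tuples by
\begin{equation}\label{index}
s\cdot(x,\omega,\alpha,\beta)=(x,s\omega,s\alpha,\beta).
\end{equation}

\begin{lemma}\label{orbits}
Consider the action of $\dG\times\Gm$ given by \eqref{index}.
\begin{enumerate}
\item Distinct points $c$ give tuples $\theta(c)$ in distinct orbits.
\item If $P$ and $Q$ are coprime, the stabilizer of $\theta(c)$ in $\dG$ is trivial.
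\item If $\deg\gcd(P,Q)\le1$, the stabilizer of $\theta(c)$ in $\dG\times\Gm$ has dimension at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
For a polynomial $h$, we have $\alpha\,h(x)=0$ if and only if $P\mid h$, and $\beta\,h(x)=0$ if and only if $Q\mid h$. This proves (1). Suppose that $(g,s)$ fixes $\theta(c)$. Since $g$ commutes with $x$, it is multiplication by an element of $\bC[z]/(PQ)$. Since $(g,s)$ fixes $\alpha$ and $\beta$, we have
\[
g\equiv s\bmod P,\qquad g\equiv1\bmod Q.
\]
If $P$ and $Q$ are coprime, $s$ determines $g$. If their greatest common divisor has degree one, then $s=1$ and $g\in1+\bC\cdot\operatorname{lcm}(P,Q)$. This proves (2) and (3).
\end{proof}

\begin{example}
For $p=q=1$ we have $\dM\cong\bC\times\bC^\times\times E^*\times E^*$, with coordinates $(\operatorname{tr}x,\omega,\alpha,\beta)$. The $\dG$-translates of the points $\theta(c)$ cover the complement of the divisor $\alpha\wedge\beta=0$, but they meet this divisor only where $\alpha=\beta$. The action \eqref{index} sweeps out a dense part of the divisor. This is the role of the index in the proof below.
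\end{example}

\section{Main results}

\subsection{The Ext algebra}
We regard the components $x,\omega,\alpha,\beta$ of $\theta$ as elements of $R\otimes W$, for $W=\End E$, $E^*\otimes E^*$, $E^*$, $E^*$.

\begin{lemma}\label{cycles}
Each of $x,\omega,\alpha,\beta$ lies in $\cA(W)$. Their degrees are $2,0,1+\delta,1-\delta$, and their indices are $0,1,1,0$.
\end{lemma}

\begin{proof}
By (S3), $x$ is the image of the tautological element under $\cO(\dg^*)\to\cA$. It is supported at $\Lambda_0$, so has index $0$.

The split lattices in $\bP$ form $\bP^{p-1}\sqcup\bP^{q-1}$, with indices $1$ and $0$. The equivariant cohomology rings of these components are $R[z]/(P)$ and $R[z]/(Q)$, and integration over them is given by $\alpha$ and $\beta$. So $\alpha$ and $\beta$ are their fundamental classes. The codimensions are $q$ and $p$, so the degrees are $2q-(N-1)=1+\delta$ and $2p-(N-1)=1-\delta$.

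Let $Y$ be the variety of chains $\Lambda_0\supset\Lambda_1\supset\Lambda_2$ with steps of colength one, and put $z_k=c_1(\Lambda_{k-1}/\Lambda_k)$. The sheaf $\IC_{E^*\otimes E^*}$ is the direct image of $\bC_Y[2N-2]$. Thus $\cA(E^*\otimes E^*)$ consists of the classes on $Y$ supported where $\Lambda_2$ is split. By \eqref{chern} we have $\int_Yf(z_1)h(z_2)=\int_\bP f\cdot\int_\bP h$. Hence the K\"unneth isomorphism sends a class $\xi$ on $Y$ to the bilinear form $(f,h)\mapsto\int_Y\xi f(z_1)h(z_2)$.

Let $Z\subset Y$ be the locus where $\Lambda_2$ is split, with colength one in each of the two summands of $\Lambda_0$. Such $\Lambda_2$ form $\bP^{p-1}\times\bP^{q-1}$. On this product $\Lambda_0/\Lambda_2$ is killed by $t$, and is a sum of two line bundles whose Chern classes are the hyperplane classes $a$ and $b$. The variety $Z$ is the $\bP^1$-bundle of its rank one quotients. Integration along the fibers sends $f(z_1)h(z_2)$ to the divided difference in \eqref{omega}. Therefore $[Z]=\omega$. This class has index $1$, and it has degree $0$ since $Z$ has codimension $N-1$.
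\end{proof}

\begin{theorem}\label{ext}
The classes $x,\omega,\alpha,\beta$ define a $\dG\times\Gm$-equivariant isomorphism $\Spec\cA\to\dM$ over $\dg^*$.
\end{theorem}

\begin{proof}
\emph{The morphism.} By Lemmas~\ref{embedding}, \ref{solutions} and~\ref{cycles}, the four classes give a $\dG$-equivariant solution over $\cA$ of the two equations in \eqref{eqs}, and $\Omega\in\cA(\wedge^NE^*)$ is nonzero. The degree of $\Omega$ is $\sum_{j=0}^{\delta-1}(1-\delta+2j)=0$. Now $\IC_{\wedge^NE^*}$ and $\IC_{\wedge^NE}$ are the skyscrapers at the split lattices $t\Lambda_0$ and $t^{-1}\Lambda_0$. So $\cA(\wedge^NE^*)$ and $\cA(\wedge^NE)$ are free $R$-modules on mutually inverse generators of degree $0$. It follows that $\Omega$ is a unit of $\cA$. Proposition~\ref{equations} now gives a $\dG$-equivariant morphism $\Spec\cA\to\dM$ over $\dg^*$. By Lemma~\ref{cycles}, it matches the degree with the grading of $\dM$, and the index with the action \eqref{index}.

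\emph{Birationality.} The composite $\dG\times\fc\to\Spec\cA\to\dM$ is $(g,c)\mapsto g\theta(c)$. By Lemma~\ref{orbits}(1) and (2), it is injective on a dense open set. Both ends are irreducible of dimension $N^2+N$, so it is birational. Hence
\[
\cO(\dM)\subset\cA\subset\bC(\dM).
\]
As $\dM$ is smooth, it remains to show that the elements of $\cA$ have no poles along divisors of $\dM$.

\emph{Invariant divisors.} Let $D\subset\dM$ be a prime divisor stable under $\dG$ and the grading. We claim that the image of $\Spec\cA$ contains a dense subset of $D$. Write $D=\dG\times^{\Sp(V)}\{f=0\}$ with $f$ a squarefree polynomial on $\dV$. Then $f$ is $\Sp(V)$-invariant, since $\Sp(V)$ has no characters. It is homogeneous of positive degree, since the weights of $\dV$ are positive. Thus $f$ is a nonconstant element of $\cO(\dM)^{\dG}\subset\cA^{\dG}=R$, and it cuts out a hypersurface in $\fc$. The locus $\deg\gcd(P,Q)\ge2$ has codimension at least two in $\fc$. Removing it from the hypersurface leaves a variety $C$ of dimension $N-1$. The map
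\[
\dG\times\Gm\times C\longrightarrow\dM,\qquad(g,s,c)\longmapsto g\,s\cdot\theta(c),
\]
factors through $\Spec\cA$, because the index lifts the action \eqref{index}. It lands in $D$, because $R$ has index $0$. Its fibers have dimension at most one by Lemma~\ref{orbits}(1) and (3). So its image has dimension at least $N^2+N-1=\dim D$, which proves the claim.

\emph{Absence of poles.} Suppose that $\xi\in\cA$ has a pole along a prime divisor $D$. The element $\xi$ lies in a finite-dimensional graded $\dG$-submodule of $\cA$. The finitely many polar divisors of this submodule are permuted by the connected group $\dG\times\Gm$, so $D$ is invariant. At a general point $m\in D$ the function $1/\xi$ is regular and vanishes. So there are $f_0,f_1\in\cO(\dM)$ with
\[
f_0\,\xi=f_1,\qquad f_0(m)=0,\qquad f_1(m)\ne0.
\]
By the claim we may take $m$ to be the image of a $\bC$-point of $\Spec\cA$. Evaluating $f_0\xi=f_1$ at that point gives a contradiction.
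\end{proof}

\subsection{Formality}\label{formality}
Let $\mathcal S_0\subset D^b_{\fL^+G}(\Gr)$ and $\mathcal C_0\subset D^b(\cY)$ be the full dg subcategories on the objects $\IC_W$ and $\IC_W*\one$. Write $H^*\mathcal S_0$ and $H^*\mathcal C_0$ for their cohomology categories, with zero differential.

\begin{lemma}\label{formal}
As pairs consisting of a monoidal dg category and a module category, $(\mathcal S_0,\mathcal C_0)$ and $(H^*\mathcal S_0,H^*\mathcal C_0)$ are equivalent.
\end{lemma}

\begin{proof}
Fix $\overline{\mathbb Q}_\ell\cong\bC$. By the comparison theorem we may compute both categories with $\ell$-adic sheaves. All our spaces and maps are defined over $\mathbb Q$. So an automorphism $\sigma$ of the ground field $\bC$ acts on the sheaf categories, compatibly with convolution. Choose $\sigma$ extending a Frobenius element at a prime other than $\ell$, and let $r^2$ be its eigenvalue on $H^2(\bP^1)$. Then $r$ is not a root of unity. Call a complex with an action of $\sigma$ \emph{pure} if $\sigma$ acts on $H^n$ by $r^n$ for all $n$.

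A convolution of copies of $\IC_E$ and $\IC_{E^*}$ is the direct image of a shifted constant sheaf on an iterated projective bundle, whose equivariant cohomology is generated by Chern classes. After the usual half Tate twists, the $G$- and $K$-equivariant cohomology of such a convolution is therefore pure. By the faithfulness in (S2), so are the Hom complexes between such convolutions. In particular $\sigma$ fixes all morphisms of degree zero, and these statements pass to sums and summands, hence to all $\IC_W$. Since $\gamma$ is injective and commutes with $\sigma$, \eqref{homs} shows that the Hom complexes of $\mathcal C_0$ are pure as well. Thus the pair $(\mathcal S_0,\mathcal C_0)$ is enriched in pure complexes.

A pure complex is a torsion complex of $\bC[\sigma^{\pm1}]$-modules supported on $\{r^n\}_{n\in\mathbb Z}$. It is canonically the direct sum of its generalized eigencomplexes, compatibly with tensor products. The eigencomplex for $r^n$ has cohomology only in degree $n$. On the $\infty$-category of graded complexes with this property, $H^*$ is a symmetric monoidal equivalence onto the ordinary category of graded vector spaces. So on pure complexes, the functor that forgets $\sigma$ is isomorphic to $H^*$ as a symmetric monoidal functor. Applying this isomorphism to the enriched pair proves the lemma.
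\end{proof}

\subsection{Derived Satake for linear periods and for $U(p,q)$}
Let $\cN\subset\dg^*$ be the nilpotent cone. Let $\cN'\subset\wedge^2V\times T^*V$ be the exotic nilpotent cone, the common zero locus of the $\Sp(V)$-invariants of positive degree. A subscript $\cN$ denotes set-theoretic support over $\cN$, and a subscript $\cN'$ denotes set-theoretic support on $\cN'\times\{0\}\subset\dV$. As in \cite{CDMN}, shearing does not change the multiplication of a ring of functions, so generators of odd degree still commute.

\begin{theorem}\label{main}
\textup{(1)} There are equivalences of dg categories
\[
\Ind D^b_{\fL^+G}(\fL X)\cong\QCoh^{\dG}(\dM)^{\sh}\cong\QCoh^{\Sp(V)}(\dV^{\sh})
\]
which intertwine the actions of $\Ind D^b_{\fL^+G}(\Gr)\cong\QCoh^{\dG}(\dg^*[2])$. They identify $D^b_{\fL^+G}(\fL X)$ with the perfect complexes.

\textup{(2)} There are equivalences of dg categories
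\[
D_{\fL^+G}(\fL X)\cong\QCoh^{\dG}(\dM)^{\sh}_{\cN}\cong\QCoh^{\Sp(V)}(\dV^{\sh})_{\cN'}
\]
which intertwine the actions of $D_{\fL^+G}(\Gr)\cong\QCoh^{\dG}(\dg^*[2])_{\cN}$. They identify the compact objects with the perfect complexes having the indicated support.

Both parts also hold for $\fL^+U(p,q)$-equivariant sheaves on $\Gr_{U(p,q)}$.
\end{theorem}

\begin{proof}
(1) By (S2), \eqref{homs} and Theorem~\ref{ext}, $H^*\mathcal S_0$ and $H^*\mathcal C_0$ are the categories of free equivariant modules $W\otimes\cO(\dg^*)$ and $W\otimes\cO(\dM)$, and the action is tensor product along $\mu$. By Lemma~\ref{formal} the same description holds for $(\mathcal S_0,\mathcal C_0)$. Now pass to idempotent complete triangulated envelopes. For $\mathcal S_0$ this gives the derived Satake equivalence. For $\mathcal C_0$ it gives, by Proposition~\ref{generation}, a compatible equivalence $D^b(\cY)\cong\Perf^{\dG}(\dM)^{\sh}$. Ind-completion gives the first equivalence. The second holds because the stacks $\dM/(\dG\times\Gm)$ and $\dV/(\Sp(V)\times\Gm)$ are isomorphic over $B\Gm$.

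(2) Let $\pi:\cY'\to\cY$ be the $G$-torsor of bases of $\Lambda/t\Lambda$, and let $\cF\in D^b(\cY)$. The stack $\cY'$ is the quotient of $\fL X$ by a pro-unipotent group, so $\pi^!\cF$ is compact. Hence $\pi_!\pi^!\cF$ is compact in $D(\cY)$. By descent, $\cF$ is the colimit of its bar resolution, whose terms are the $(\pi_!\pi^!)^n\cF$ with $n\ge1$. So by Proposition~\ref{generation} the objects $\pi_!\pi^!\cF$ compactly generate $D(\cY)$.

By the projection formula, $\pi_!\pi^!\cF=\kappa*\cF$. Here $\kappa$ is the $!$-direct image of $\bC$ along $\mathrm{pt}\to BG$, placed at the base point of $\Gr$. Its equivariant cohomology is one-dimensional. So up to shift $\kappa$ is the Koszul complex on the generators of $H^*_G(\mathrm{pt})=\cO(\dg^*)^{\dG}$, which are equations for $\cN$. The tensor products of this Koszul complex with perfect complexes compactly generate $\QCoh^{\dG}(\dM)^{\sh}_{\cN}$. Thus (1) matches the two families of compact generators, and this gives the first equivalence.

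On both sides, the category in (2) is the quotient of the category in (1) by the right orthogonal of these generators, and the quotient functors respect the actions. The same construction on $\Gr$ gives $D_{\fL^+G}(\Gr)\cong\QCoh^{\dG}(\dg^*[2])_{\cN}$. The compatibility of the actions is therefore inherited from (1).

By Theorem~\ref{ext} we have $\cO(\dV)^{\Sp(V)}=\cA^{\dG}=R$, and $\det(z-\mu)=PQ$. So $\mu$ is nilpotent exactly where $P=z^p$ and $Q=z^q$, that is, where all invariants of positive degree vanish. In $\dV$ this locus is $\cN'\times\{0\}$, which gives the second equivalence.

Finally, let $G_{\mathbb R}$ be a connected real form of $G$ with symmetric variety $X$. Chen and Nadler \cite[Theorems~1.1, 8.14 and~11.1]{CN} construct an equivalence $D_{\fL^+G}(\fL X)\cong D_{\fL^+G_{\mathbb R}}(\Gr_{G_{\mathbb R}})$ which is $t$-exact and commutes with the Hecke actions. Being $t$-exact, it preserves the bounded constructible subcategories. Taking $G_{\mathbb R}=U(p,q)$ gives the last assertion.
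\end{proof}

\end{document}
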